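\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\one{{\mathbf 1}}
\newcommand\EE{{\mathcal E}}
\newcommand\LL{{\mathcal L}}
\newcommand\NN{{\mathcal N}}
\newcommand\la{\lambda}
\newcommand\s{\sigma}
\newcommand\G{\Gamma}
\newcommand\Om{\Omega}

\begin{document}
\title[Spectral estimates by a supersolution]
{Spectral estimates for integral operators of interface dynamics by a positive supersolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Orlandi's lower bounds, in $L^2$ and in $H^{-1}$, for the linearization of a nonlocal conservative phase kinetics equation around a curved front. Both bounds come from one positive supersolution. The argument works in every dimension $d\ge2$.
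\end{abstract}

\maketitle

\section{Introduction}
Our aim is to give a simple proof of the spectral estimate which is the main theorem of Orlandi's paper \cite{O}. We first explain where the estimate comes from.

Let $\beta>1$, let $\s(m)=\beta(1-m^2)$, and let $J^\la(\xi)=\la^{-d}J(\xi/\la)$, where $J$ is a radial probability density with compact support. The equation
\begin{equation}\label{evol}
\partial_\tau m=\frac1\la\nabla\cdot\Big(\s(m)\nabla\Big[\frac1\beta\operatorname{arctanh}m-J^\la\star m\Big]\Big)
\end{equation}
governs, in rescaled variables, the magnetization of an Ising system with Kac interaction and Kawasaki dynamics, see \cite{LOP}, \cite{GL1}. It has two pure phases $\pm m_\beta$, which meet in layers of width of order $\la$. According to the formal analysis of Giacomin and Lebowitz \cite{GL2}, these layers move by the Mullins--Sekerka flow as $\la\to0$. For the Cahn--Hilliard equation the corresponding statement was proved by Alikakos, Bates and Chen \cite{ABC}. They compare the solution with an approximate one, and control the difference by spectral estimates due to Alikakos and Fusco \cite{AF} and to Chen \cite{Chen}.

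To do the same for \eqref{evol} in a bounded domain $\Om$, one takes an approximate solution $m_A$ with a layer along a hypersurface $\G$ and considers
\begin{equation}\label{A}
(Av)(\xi)=\frac{v(\xi)}{\s(m_A(\xi))}-\int_\Om J^\la(\xi-\xi')v(\xi')\,d\xi',\qquad \xi\in\Om .
\end{equation}
The estimate required is
\begin{equation}\label{goal}
\frac1\la\int_\Om v\,Av\,d\xi\ge-C\|v\|_{H^{-1}(\Om)}^2 .
\end{equation}
It is obtained in \cite{O} for $d=2$, and the case $d\ge3$ is left there as a problem. That proof starts from a uniform spectral gap on long intervals \cite{OL}. It then uses Perron--Frobenius theory, an iterative choice of cut-off, and a Fourier expansion along $\G$ with estimates for each mode and for the couplings between modes. We know of no other proof. The more recent work \cite{AHM} concerns kernels of range much smaller than the width of the layer, and relies on the spectral estimate for the local operator.

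The proof below uses none of these steps. Apart from textbook analysis, we quote only the existence, monotonicity and decay of the planar front $\bar m$, which enters the definition of $m_A$. The dimension plays no role, so we obtain \eqref{goal} for all $d\ge2$.

\subsection{Sketch of the proof}
Let $r$ be the signed distance from $\G$. Applied to $\bar m'(r/\la)$, the operator $A$ gives an error of order $\la$, and a bounded corrector reduces it to $O(\la^2)$. We then add the constant $K\la^2$. Since $A1$ is uniformly positive outside a layer $S=\{|r|\le R\la\}$, for $K$ large the resulting function $\psi$ is positive and satisfies
$$A\psi\ge\la^2(1-C\one_S)\qquad\text{in all of }\Om .$$
The substitution $v=\psi u$ turns this pointwise inequality into
\begin{equation}\label{sketch}
\int_\Om v\,Av+C\la^2\int_\Om v^2\ \ge\ \EE(u)+\la^2\int_\Om\psi u^2 ,
\end{equation}
where $\EE\ge0$ is a nonlocal Dirichlet form. In particular $A\ge-C\la^2$ in $L^2$.

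For \eqref{goal} we use the two terms on the right of \eqref{sketch}. When the left side is $O(\la^2)$, the first term shows that near $\G$ the function $u$ is close to $Z=(J^\la\star u)|_\G$, and it bounds the gradient of $Z$. The second shows that little of $v$ lies far from $\G$. Testing $v$ against the normal extension of $Z$ then bounds $\|v\|_{H^{-1}}$ from below.

The individual tools have precedents. The reduction of \eqref{goal} to two intermediate theorems, and the last testing step, follow \cite{Chen} and \cite{O}. The substitution $v=\psi u$ is the classical ground state representation, see \cite{FS} for nonlocal forms. It is applied with the exact one dimensional eigenfunction in \cite{OL}, and related decompositions give spectral bounds for local operators in \cite{FLWZ}. Barriers made from corrected fronts are used for the nonconservative equation in \cite{DOPT1} and \cite{KS}. Controlling tails by a Lyapunov function, and the rest by a local Poincar\'e inequality, is the idea of \cite{BBCG}. Our local inequality is of the kind found in \cite{BBM}. What we add is the choice of $\psi$, and the observation that \eqref{sketch} replaces the whole spectral analysis.

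\section{Notations and Results}

Let $\Om\subset\R^d$, $d\ge2$, be a bounded domain. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Om)$, and we extend functions on $\Om$ by zero. The letters $c,C$ stand for positive constants that do not depend on $\la$, and terms $O(\cdot)$ are uniform in the space variables. Dependence on the parameter $M$ introduced below is always shown by a subscript.

\subsection{The interaction}
The kernel $J\in C^1(\R^d)$ is a radial probability density whose support is the closed unit ball. Its marginal
$$\bar J(z)=\int_{\R^{d-1}}J(z,y')\,dy'$$
is an even $C^1$ probability density, supported in $[-1,1]$, with $\bar J(0)>0$.

\subsection{Local variables near $\G$}
Let $\G\subset\Om$ be a compact $C^3$ hypersurface which bounds an open set. Let $\nu$ be its outer unit normal, $r(\xi)$ the signed distance from $\G$, and $\NN(\delta)=\{|r|\le\delta\}$. We fix $d_0>0$ such that $\NN(d_0)\subset\Om$ and $(s,r)\mapsto s+r\nu(s)$ is a diffeomorphism of $\G\times[-d_0,d_0]$ onto $\NN(d_0)$. On this set the projection $s(\xi)$ and $\nabla r=\nu(s(\xi))$ are of class $C^2$, and
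\begin{equation}\label{jac}
c\,ds\,dr\le d\xi\le C\,ds\,dr ,
\end{equation}
where $ds$ is the surface measure. Throughout, $z=r(\xi)/\la$, and
$$S_M=\NN(M\la)=\{|z|\le M\}.$$
We also fix a $C^1$ function $\chi:\R^d\to[0,1]$, equal to $1$ on $\NN(d_0/4)$ and to $0$ outside $\NN(d_0/2)$.

\subsection{The approximate solution $m_A$}
Let $m_\beta\in(0,1)$ solve $m_\beta=\tanh\beta m_\beta$. The slope of $\tanh\beta m$ at this point is $\s(m_\beta)$, so $\s(m_\beta)<1$ by concavity. The planar front is the odd solution of
$$\bar m=\tanh(\beta\bar J\star\bar m),\qquad \bar m(\pm\infty)=\pm m_\beta .$$
As in \cite{O}, we take from \cite[Section 8.2]{Pr} that $\bar m$ exists, is smooth and strictly increasing, and satisfies, for some $\alpha>0$,
\begin{equation}\label{decay}
m_\beta^2-\bar m(z)^2\le Ce^{-\alpha|z|},\qquad \bar m'(z)\le Ce^{-\alpha|z|}.
\end{equation}
Differentiation of the equation gives
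\begin{equation}\label{zero}
\bar m'=\s(\bar m)\,\bar J\star\bar m' .
\end{equation}
Hence $\bar m'>0$ everywhere. Differentiating twice more, with one derivative on $\bar J$, we see that $\bar m''$ and $\bar m'''$ are also $O(e^{-\alpha|z|})$.

Put $W=1/\s$, so that $W'(m)=2\beta m/\s(m)^2$. We assume that
\begin{equation}\label{mA}
m_A(\xi)=\bar m(z)+\la\big[h_1(z)g(s(\xi))+\phi(\xi)\big]+\la^2q^\la(\xi),\qquad\xi\in\NN(d_0).
\end{equation}
Here $g,\phi,q^\la$ are bounded and $g,\phi$ are Lipschitz, uniformly in $\la$, and $h_1$ is a bounded continuous function with
\begin{equation}\label{orth}
\int_\R W'(\bar m)\,h_1\,(\bar m')^2\,dz=0 .
\end{equation}
We also assume that there are $a>0$ and $C^*>1$ such that, for small $\la$,
\begin{equation}\label{outer}
a\le\s(m_A)\le\beta\ \text{ in }\Om,\qquad W(m_A)\ge C^*\ \text{ in }\Om\setminus\NN(d_0/2).
\end{equation}

\begin{rem}
For $d=2$ these conditions are among the hypotheses of \cite[Section 2]{O}. We do not need the further assumptions made there, such as the parity and decay of $h_1$ or the bound $|\nabla^\G m_A|\le C\la$ on the tangential gradient.
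\end{rem}

Fix $R\ge1$ with $\s(\bar m(R))<1$ and set $S=S_R$. By \eqref{mA}, we have $W(m_A)\ge W(\bar m(R))-C\la$ in $\NN(d_0)\setminus S$. Together with \eqref{outer}, this gives $c_0>0$ such that, for small $\la$,
\begin{equation}\label{well}
W(m_A)-1\ge c_0-(1+c_0)\one_S\qquad\text{in }\Om .
\end{equation}

\subsection{Main Results}
Let $A$ be the operator \eqref{A}, with $m_A$ as above.

\begin{thm}\label{main}
There are $\la_1>0$ and $C$ such that, for $\la\in(0,\la_1]$, and for all $v\in L^2(\Om)$ and $w\in H^1(\Om)$ with $\Delta w=v$ in the sense of distributions,
$$\frac1\la\langle v,Av\rangle\ge-C\|\nabla w\|^2 .$$
\end{thm}

Taking $d=2$, $v\in H^1(\Om)$ of mean zero, and $w$ the solution of the Neumann problem, we recover \cite[Theorem 2.3]{O}. The theorem follows from the next two, which contain Theorems 2.4 and 2.5 of \cite{O}.

\begin{thm}\label{L2}
There are $\la_2>0$ and $C$ such that $\langle v,Av\rangle\ge-C\la^2\|v\|^2$ for all $\la\in(0,\la_2]$ and $v\in L^2(\Om)$.
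\end{thm}

\begin{thm}\label{dual}
For every $\Lambda\ge0$ there are $\la_3>0$ and $c>0$ with the following property. If $\la\in(0,\la_3]$, if $v,w$ are as in Theorem \ref{main}, and if
\begin{equation}\label{small}
\langle v,Av\rangle\le\Lambda\la^2\|v\|^2,
\end{equation}
then $\|\nabla w\|^2\ge c\la\|v\|^2$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\langle v,Av\rangle<0$. Then \eqref{small} holds with $\Lambda=0$, and the two theorems give $\la^{-1}\langle v,Av\rangle\ge-C\la\|v\|^2\ge-C\|\nabla w\|^2$.
\end{proof}

Section \ref{s:1d} solves the equation for the corrector. In Section \ref{s:L2} we construct $\psi$ and prove Theorem \ref{L2}. Section \ref{s:small} describes the functions that satisfy \eqref{small}, and Theorem \ref{dual} is deduced in Section \ref{s:dual}. The Appendix contains a Taylor expansion of the convolution near $\G$.

\section{The one dimensional convolution operator}\label{s:1d}

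We begin with the ground state representation, which we shall use both on $\R$ and on $\Om$.

\begin{lem}\label{gs}
Let $X$ be an open subset of a Euclidean space, $k\ge0$ an even integrable kernel, $b\in L^\infty(X)$, and $Hv=bv-k\star v$ on $X$. Let $\psi>0$ be a function on $X$ with $(k\star\psi)/\psi$ bounded. Then, for $v=\psi u\in L^2(X)$,
$$\int_Xv\,Hv=\int_X\psi\,(H\psi)\,u^2+\frac12\iint_{X\times X}k(x-x')\psi(x)\psi(x')\,[u(x)-u(x')]^2\,dx\,dx' .$$
\end{lem}

\begin{proof}
Multiply $2u(x)u(x')=u(x)^2+u(x')^2-[u(x)-u(x')]^2$ by $\frac12k(x-x')\psi(x)\psi(x')$ and integrate. All the integrals converge, because $\int_Xv^2(k\star\psi)/\psi<\infty$. Subtract the result from $\int_Xbv^2$.
\end{proof}

Let $\LL\theta=W(\bar m)\theta-\bar J\star\theta$. This operator is bounded and selfadjoint on $L^2(\R)$, and $\LL\bar m'=0$ by \eqref{zero}. The next lemma is a consequence of the results of \cite{DOPT2}; we include its proof.

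\begin{lem}\label{fred}
If $F\in L^2(\R)$ is bounded and continuous and $\int_\R F\bar m'\,dz=0$, then $\LL\theta=F$ has a bounded continuous solution $\theta\in L^2(\R)$.
\end{lem}

\begin{proof}
We have
$$\s(\bar m)\LL\theta=\big[\theta-\s(m_\beta)\bar J\star\theta\big]-\beta(m_\beta^2-\bar m^2)\,\bar J\star\theta .$$
The operator in brackets is invertible on $L^2(\R)$, since $\s(m_\beta)<1$. The other one is Hilbert--Schmidt by \eqref{decay}. Thus $\LL$ is Fredholm, and its range is $(\ker\LL)^\perp$.

If $\LL\theta=0$, then $\theta=\s(\bar m)\bar J\star\theta$ is continuous. Lemma \ref{gs} with $\psi=\bar m'$ shows that $\theta/\bar m'$ is constant, because $\bar J>0$ near $0$. So the kernel is spanned by $\bar m'$, and $\LL\theta=F$ has a solution in $L^2(\R)$. It is bounded and continuous because $\theta=\s(\bar m)(F+\bar J\star\theta)$.
\end{proof}

We apply the lemma to
\begin{equation}\label{F}
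\begin{gathered}
F_1=W'(\bar m)\,\bar m'\,h_1,\qquad F_2=W'(\bar m)\,\bar m',\\
F_3(z)=\frac12\int_{\R^d}J(y)\,y_2^2\,\bar m''(z+y_1)\,dy .
\end{gathered}
\end{equation}
These functions are continuous and decay exponentially. The first is orthogonal to $\bar m'$ by \eqref{orth}, and the other two are orthogonal to it because they are odd. We fix bounded continuous functions $\theta_j\in L^2(\R)$, independent of $\la$, with
\begin{equation}\label{theta}
\LL\theta_j=F_j,\qquad j=1,2,3 .
\end{equation}

\section{$L^2$ estimates}\label{s:L2}

\subsection{A positive supersolution}
The action of $J^\la$ on functions of the distance is given by the following lemma, proved in the Appendix.

\begin{lem}\label{taylor}
Let $\theta$ be bounded and continuous on $\R$. For small $\la$, on $\NN(d_0/2)$,
\begin{align}
J^\la\star[\theta(r/\la)]&=(\bar J\star\theta)(z)+O(\la)\|\theta\|_\infty,\label{t1}\\
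J^\la\star[\bar m'(r/\la)]&=(\bar J\star\bar m')(z)+\la\,\Delta r\,F_3(z)+O(\la^2).\label{t2}
\end{align}
\end{lem}

The functions $a_1=g\circ s$, $a_2=\phi$ and $a_3=-\Delta r$ are bounded and Lipschitz on $\NN(d_0)$, uniformly in $\la$. Define on $\Om$
\begin{equation}\label{psi}
\psi_0=\chi\Big[\bar m'(z)-\la\sum_{j=1}^3a_j\,\theta_j(z)\Big],\qquad \psi=\psi_0+K\la^2 .
\end{equation}

\begin{prop}\label{super}
There is $K>0$ such that, for small $\la$, we have $0<\inf_\Om\psi\le\sup_\Om\psi\le C$ and
\begin{equation}\label{lyap}
A\psi\ge\la^2(1-C\one_S)\qquad\text{in }\Om .
\end{equation}
Moreover, for each $M\ge R$ and for $\la$ small depending on $M$,
\begin{gather}
\psi\ge c_M\qquad\text{in }S_M,\label{lower}\\
\int_{M\la<|r|\le d_0}\psi(s+r\nu(s))\,dr\le C\la\big(e^{-\alpha M}+\sqrt\la\big),\qquad s\in\G .\label{tail}
\end{gather}
\end{prop}

\begin{proof}
We first show that $A\psi_0=O(\la^2)$ in $\Om$. By \eqref{mA}, \eqref{F} and Taylor's formula for $W$,
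$$W(m_A)\psi_0=\chi\Big[W(\bar m)\bar m'+\la(a_1F_1+a_2F_2)-\la\sum_ja_jW(\bar m)\theta_j\Big]+O(\la^2).$$
In $J^\la\star\psi_0$ we move the factors $\la\chi a_j$ and $\chi$ outside the convolution. For $\la\chi a_j$ the error is $O(\la^2)$, since $\chi a_j$ is Lipschitz and $\theta_j$ is bounded. For the factor $\chi$ in front of $\bar m'$ the error is exponentially small by \eqref{decay}, since $|\xi-\xi'|\le\la$ and $\chi(\xi)\ne\chi(\xi')$ force $|r(\xi')|\ge d_0/4-\la$. Lemma \ref{taylor} now gives
$$J^\la\star\psi_0=\chi\Big[\bar J\star\bar m'-\la a_3F_3-\la\sum_ja_j\,\bar J\star\theta_j\Big]+O(\la^2).$$
Subtracting, we get
$$A\psi_0=\chi\Big[\LL\bar m'+\la\sum_ja_j(F_j-\LL\theta_j)\Big]+O(\la^2).$$
The bracket vanishes by \eqref{zero} and \eqref{theta}, so $|A\psi_0|\le C_0\la^2$ for some $C_0$. Since $A1\ge W(m_A)-1$, inequality \eqref{lyap} follows from \eqref{well} with $K=(C_0+1)/c_0$.

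We have $\psi=\chi\bar m'(z)+O(\la)$ and $\bar m'>0$. This gives $\psi\le C$ and \eqref{lower}. The integral in \eqref{tail} is at most
$$\la\int_{|z|>M}\bar m'\,dz+C\la^2\sum_j\int_{|z|\le d_0/\la}|\theta_j|\,dz+2d_0K\la^2 .$$
The integrals of $|\theta_j|$ are $O(\la^{-1/2})$, because $\theta_j\in L^2(\R)$. With \eqref{decay}, this proves \eqref{tail}.

It remains to prove positivity. Suppose that $\mu=\inf_\Om\psi\le0$. Then $J^\la\star\psi\ge\mu$ in $\Om$. In $\Om\setminus S$ we have $a\le\s(m_A)\le1$, and so by \eqref{lyap}
$$\psi=\s(m_A)\,(A\psi+J^\la\star\psi)\ge\s(m_A)(\la^2+\mu)\ge a\la^2+\mu .$$
In $S$ we have $\psi\ge c_R\ge c_R+\mu$. These two bounds contradict the definition of $\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{L2}}
For $v\in L^2(\Om)$ put $u=v/\psi$ and
$$\EE(u)=\frac12\iint_{\Om\times\Om}J^\la(\xi-\xi')\psi(\xi)\psi(\xi')\,[u(\xi)-u(\xi')]^2\,d\xi\,d\xi' .$$
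By Lemma \ref{gs} and \eqref{lyap},
$$\langle v,Av\rangle\ge\EE(u)+\la^2\int_\Om\psi u^2\,d\xi-C\la^2\int_S\frac{v^2}{\psi}\,d\xi .$$
Since $\psi\ge c_R$ in $S$, we obtain
\begin{equation}\label{key}
\langle v,Av\rangle+C\la^2\|v\|^2\ \ge\ \EE(u)+\la^2\int_\Om\psi u^2\,d\xi .
\end{equation}
The right side is nonnegative, which proves the theorem. \qed

\section{Functions with small energy}\label{s:small}

The form $\EE$ does not control the gradient of $u$, but it does control that of a local average of $u$.

\begin{lem}\label{local}
For $u\in L^2(\Om)$ let $Z\in C^1(\G)$ be the restriction of $J^\la\star u$ to $\G$. For each $M\ge R$ and for $\la$ small depending only on $M$,
\begin{equation}\label{poinc}
\int_{S_M}\Big(|Z(s(\xi))-u(\xi)|^2+\la^2|\nabla^\G Z(s(\xi))|^2\Big)\,d\xi\le C_M\,\EE(u).
\end{equation}
\end{lem}

\begin{proof}
Let $\xi\in S_M$ and $s=s(\xi)$. Since $\int J^\la=1$ and $\int\nabla J^\la=0$,
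\begin{align*}
Z(s)-u(\xi)&=\int J^\la(s-\xi')\,[u(\xi')-u(\xi)]\,d\xi',\\
\la\nabla(J^\la\star u)(s)&=\int\la\nabla J^\la(s-\xi')\,[u(\xi')-u(\xi)]\,d\xi' .
\end{align*}
Both kernels are $O(\la^{-d})$ and vanish for $|\xi'-\xi|>(M+1)\la$. By the Cauchy--Schwarz inequality, the left side of \eqref{poinc} is at most
\begin{equation}\label{long}
C_M\int_{S_M}\int_{|y|\le M+1}[u(\xi+\la y)-u(\xi)]^2\,dy\,d\xi .
\end{equation}

The function $J\star J$ is continuous and positive at $0$, hence positive on some ball $|y|<\varepsilon$. Its $k$-th convolution power is then positive on $|y|<k\varepsilon$. So there is $n=n(M)$ with $J^{\star n}\ge c_M$ on $|y|\le M+1$. Writing $\xi_0=\xi$ and $\xi_i=\xi_{i-1}+\la y_i$, we can therefore bound \eqref{long} by
$$C_M\int_{S_M}\int[u(\xi_n)-u(\xi_0)]^2\prod_{i=1}^nJ(y_i)\,dy_i\ d\xi .$$
Use $[u(\xi_n)-u(\xi_0)]^2\le n\sum_i[u(\xi_i)-u(\xi_{i-1})]^2$, and in the $i$-th term take $\xi_{i-1}\in S_{M+n}$ as variable of integration in place of $\xi$. This gives the bound
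$$C_M\,n^2\int_{S_{M+n}}\int J(y)\,[u(\xi+\la y)-u(\xi)]^2\,dy\,d\xi ,$$
which is at most $C_M\EE(u)$ by \eqref{lower} applied in $S_{M+n+1}$.
\end{proof}

From now on the constants may depend on $\Lambda$.

\begin{prop}\label{struct}
Let $v$ satisfy \eqref{small} and $\|v\|=1$. Put $u=v/\psi$ and let $Z$ be as in Lemma \ref{local}. Then, for small $\la$,
\begin{equation}\label{three}
\EE(u)\le C\la^2,\qquad\int_\Om\psi u^2\,d\xi\le C,\qquad\int_S\psi u^2\,d\xi\ge c_1,
\end{equation}
with $c_1>0$ independent of $v$ and $\la$, and
\begin{equation}\label{Z}
\int_\G\big(Z^2+|\nabla^\G Z|^2\big)\,ds\le\frac C\la .
\end{equation}
\end{prop}

\begin{proof}
The first two bounds in \eqref{three} follow from \eqref{key}. Since $\langle v,J^\la\star v\rangle\le1$, inequality \eqref{well} gives
$$\Lambda\la^2\ge\langle v,Av\rangle\ge c_0-(1+c_0)\int_Sv^2\,d\xi .$$
Thus $\int_Sv^2\ge c$, and the third bound follows from $\psi u^2=v^2/\psi$ and $\psi\le C$.

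We have $\int_Su^2\le c_R^{-2}$. Hence Lemma \ref{local} with $M=R$ yields
$$\int_S\big(Z^2+|\nabla^\G Z|^2\big)(s(\xi))\,d\xi\le C .$$
As $S$ has width $2R\la$, this is \eqref{Z}, by \eqref{jac}.
\end{proof}

\section{Proof of Theorem \ref{dual}}\label{s:dual}

We may assume $\|v\|=1$. With $u$ and $Z$ as in Proposition \ref{struct}, let
$$f(\xi)=\chi(\xi)\,Z(s(\xi)).$$
This function is $C^1$ and has compact support in $\Om$. By \eqref{Z} and \eqref{jac}, $\|\nabla f\|^2\le C/\la$. Therefore
\begin{equation}\label{upper}
\langle v,f\rangle=-\int_\Om\nabla w\cdot\nabla f\,d\xi\le C\la^{-1/2}\|\nabla w\| .
\end{equation}
For a lower bound, let $M\ge R$, let $\la$ be small depending on $M$, and write
$$\langle v,f\rangle=\int_{S_M}\psi u^2\,d\xi+\int_{S_M}v\,(f-u)\,d\xi+\int_{\Om\setminus S_M}\psi uf\,d\xi .$$
The first term is at least $c_1$. Since $\chi=1$ in $S_M$, the second is at most $C_M\la$ in absolute value, by \eqref{poinc} and \eqref{three}. By \eqref{three}, \eqref{jac}, \eqref{tail} and \eqref{Z}, the square of the third is at most
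$$\int_\Om\psi u^2\,d\xi\int_{\Om\setminus S_M}\psi f^2\,d\xi\le C\la\big(e^{-\alpha M}+\sqrt\la\big)\int_\G Z^2\,ds\le C\big(e^{-\alpha M}+\sqrt\la\big).$$
Hence
$$\langle v,f\rangle\ge c_1-C_M\la-C\big(e^{-\alpha M}+\sqrt\la\big)^{1/2},$$
where $c_1$ and $C$ do not depend on $M$. We fix $M$ large, and then $\la_3$ small, so that the right side is at least $c_1/2$ for $\la\le\la_3$. Now \eqref{upper} gives $\|\nabla w\|^2\ge c\la$. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{taylor}]
Fix $\xi\in\NN(d_0/2)$. Since $J$ is radial, we may choose the axes so that $\nabla r(\xi)=e_1$. For $y=(y_1,y')$ in the cube $Q=[-2,2]^d$ set $t(y)=[r(\xi+\la y)-r(\xi)]/\la$. Then
\begin{equation}\label{conv}
\big(J^\la\star[\theta(r/\la)]\big)(\xi)=\int_QJ(y)\,\theta(z+t(y))\,dy .
\end{equation}
Since $r\in C^3(\NN(d_0))$, for small $\la$ we have on $Q$
$$t(y)=y_1+\frac\la2\,y\cdot D^2r(\xi)y+O(\la^2),\qquad\partial_1t(y)=1+O(\la).$$

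As $J$ is $C^1$, it follows that $J(y)=J(t(y),y')\,\partial_1t(y)+O(\la)$ on $Q$. For fixed $y'$, the map $y_1\mapsto t(y)$ is increasing and its range contains $[-1,1]$. Taking $t$ as variable of integration in \eqref{conv}, we obtain \eqref{t1}.

For \eqref{t2}, the boundedness of $\bar m''$ and $\bar m'''$ gives
$$\bar m'(z+t(y))=\bar m'(z+y_1)+\frac\la2\,\bar m''(z+y_1)\,y\cdot D^2r(\xi)y+O(\la^2).$$
From $|\nabla r|=1$ we get $D^2r(\xi)e_1=0$, so the quadratic form involves only $y'$. Multiply by $J(y)$ and integrate. By the symmetry of $J$, the terms $y_iy_j$ with $i\ne j$ contribute nothing, and each $y_i^2$ with $i\ge2$ contributes as much as $y_2^2$. The term of order $\la$ is thus $\la\,\Delta r(\xi)F_3(z)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHM} H. Abels, C. Hurm, M. Moser, \emph{Convergence of the nonlocal Allen--Cahn equation to mean curvature flow}, arXiv:2410.08596.

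\bibitem{ABC} N. D. Alikakos, P. W. Bates, X. Chen, \emph{Convergence of the Cahn--Hilliard equation to the Hele-Shaw model}, Arch. Rational Mech. Anal. \textbf{128} (1994), 165--205.

\bibitem{AF} N. D. Alikakos, G. Fusco, \emph{The spectrum of the Cahn--Hilliard operator for generic interface in higher space dimensions}, Indiana Univ. Math. J. \textbf{42} (1993), 637--674.

\bibitem{BBCG} D. Bakry, F. Barthe, P. Cattiaux, A. Guillin, \emph{A simple proof of the Poincar\'e inequality for a large class of probability measures}, Electron. Commun. Probab. \textbf{13} (2008), 60--66.

\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, \emph{Another look at Sobolev spaces}, in Optimal Control and Partial Differential Equations, IOS Press, 2001, 439--455.

\bibitem{Chen} X. Chen, \emph{Spectrum for the Allen--Cahn, Cahn--Hilliard, and phase-field equations for generic interfaces}, Comm. Partial Differential Equations \textbf{19} (1994), 1371--1395.

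\bibitem{DOPT1} A. De Masi, E. Orlandi, E. Presutti, L. Triolo, \emph{Motion by curvature by scaling nonlocal evolution equations}, J. Stat. Phys. \textbf{73} (1993), 543--570.

\bibitem{DOPT2} A. De Masi, E. Orlandi, E. Presutti, L. Triolo, \emph{Stability of the interface in a model of phase separation}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{124} (1994), 1013--1022.

\bibitem{FLWZ} M. Fei, F. Lin, W. Wang, Z. Zhang, \emph{Matrix-valued Allen--Cahn equation and the Keller--Rubinstein--Sternberg problem}, arXiv:2106.08293.

\bibitem{FS} R. L. Frank, R. Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. \textbf{255} (2008), 3407--3430.

\bibitem{GL1} G. Giacomin, J. L. Lebowitz, \emph{Phase segregation dynamics in particle systems with long range interactions I: Macroscopic limits}, J. Stat. Phys. \textbf{87} (1997), 37--61.

\bibitem{GL2} G. Giacomin, J. L. Lebowitz, \emph{Phase segregation dynamics in particle systems with long range interactions II: Interface motion}, SIAM J. Appl. Math. \textbf{58} (1998), 1707--1729.

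\bibitem{KS} M. A. Katsoulakis, P. E. Souganidis, \emph{Generalized motion by mean curvature as a macroscopic limit of stochastic Ising models with long range interactions and Glauber dynamics}, Comm. Math. Phys. \textbf{169} (1995), 61--97.

\bibitem{LOP} J. L. Lebowitz, E. Orlandi, E. Presutti, \emph{A particle model for spinodal decomposition}, J. Stat. Phys. \textbf{63} (1991), 933--974.

\bibitem{O} E. Orlandi, \emph{Spectral properties of integral operators in problems of interface dynamics}, arXiv:1411.6896.

\bibitem{OL} E. Orlandi, C. Liverani, \emph{Spectral properties of integral operators in bounded, large intervals}, arXiv:1411.5221.

\bibitem{Pr} E. Presutti, \emph{Scaling Limits in Statistical Mechanics and Microstructures in Continuum Mechanics}, Springer, 2009.

\end{thebibliography}
\end{document}
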